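\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[Generalized Bergman kernels under a lower Ricci bound]{Generalized Bergman kernels on symplectic manifolds with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the off-diagonal estimate of Kordyukov, Ma and Marinescu for the generalized Bergman kernel does not need bounded geometry. It suffices to bound the Ricci curvature from below, and to bound the symplectic form, its first derivative and the curvature of the auxiliary bundle. In this class the decay $e^{-c\sqrt p\,d}$ has optimal order in real dimension at least six, as an explicit K\"ahler metric of nonnegative Ricci curvature shows. If the conjugate radius is also bounded below, the rate $\sqrt p$ improves to $\sqrt{p\log p}$, and we determine the optimal constant.
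\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a connected symplectic manifold of dimension $2n$ with a complete Riemannian metric $g$. Let $L$ and $E$ be Hermitian vector bundles on $X$ with Hermitian connections, where $L$ has rank one and $\frac{i}{2\pi}R^L=\omega$. All data are smooth. Define $J_0$ by $\omega=g(J_0\cdot,\cdot)$ and put
\[
J=J_0(-J_0^2)^{-1/2},\qquad \tau=-\pi\operatorname{Tr}[J_0J],\qquad g_J=iR^L(\cdot,J\cdot).
\]
Then $J$ is an almost complex structure and $g_J$ is a second Riemannian metric. We write $d$ and $d_J$ for the distances of $g$ and $g_J$. The \textbf{\emph{renormalized Bochner-Laplacian}} of Guillemin and Uribe \cite{GU} is
\[
\Delta_p=(\nabla^{L^p\otimes E})^*\nabla^{L^p\otimes E}-p\tau .
\]

Kordyukov, Ma and Marinescu \cite{KMM} study this operator under bounded geometry: the injectivity radius is positive and all derivatives of all the data are bounded. We assume only that, for some constants $K,\mu_0>0$,
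\begin{equation}\label{H}
\Ric_g\ge -Kg,\qquad |\omega|+|\nabla\omega|+|R^E|\le K,\qquad g_J\ge\mu_0\,g .
\end{equation}
The last condition is the uniform positivity required in \cite{KMM}. The curvature tensor may be unbounded and the volume may collapse. Since $g$ is complete and $\tau$ is bounded, $\Delta_p$ is essentially self-adjoint on $\mathscr C^\infty_c$.

\begin{thm}\label{t:gap}
Assume \eqref{H}. There is $C=C(n,K,\mu_0)$ such that, for all $p\ge1$,
\[
\sigma(\Delta_p)\subset[-C\sqrt p,\,C\sqrt p\,]\cup[2p\mu_0-C\sqrt p,\,+\infty).
\]
\end{thm}

For compact manifolds \cite{GU,MM02} and under bounded geometry \cite{KMM}, this holds with a constant in place of $C\sqrt p$. The proofs in \cite{MM02,KMM} use the Lichnerowicz formula, whose curvature terms are not controlled by \eqref{H}. The Ricci bound cannot be omitted: on the hyperbolic plane of curvature $-2p$, with $iR^L$ the area form, $\sigma(\Delta_p)=[0,\infty)$ (see \cite{CH}).

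For large $p$, the \textbf{\emph{generalized Bergman kernel}} $P_p(x,x')$ is the smooth kernel, with respect to $dv_g$, of the spectral projection of $\Delta_p$ on $(-\infty,p\mu_0]$. Under bounded geometry it is the kernel considered in \cite{KMM}. Let $V_p(x)$ be the volume of the $g$-ball of center $x$ and radius $p^{-1/2}$.

\begin{thm}\label{t:ricci}
Assume \eqref{H} and let $0<c<\sqrt{2\mu_0}$. There are $C$ and $p_0$, depending only on $n,K,\mu_0,c$, such that for $p\ge p_0$ and $x,x'\in X$,
\begin{equation}\label{e:ricci}
|P_p(x,x')|\le \frac{C}{\sqrt{V_p(x)V_p(x')}}\;e^{-c\sqrt p\,d(x,x')}.
\end{equation}
\end{thm}

If the volumes of unit balls are bounded below, the prefactor is $O(p^n)$ by volume comparison. Under bounded geometry, \eqref{e:ricci} with some $c>0$ is \cite[Theorem 1.2]{KMM}; see \cite{MM15} for the spin$^c$ Dirac operator and \cite{Ko} for higher Landau levels. In the holomorphic setting, estimates like \eqref{e:ricci} under a lower Ricci bound are due to Berger, Dall'Ara and Son \cite{BDS}, with the same range of $c$ in the K\"ahler case. They also report a similar result of Lu and Seto. Their proof rests on Kohn's formula for the projection onto $\ker\bar\partial$. Here $J$ need not be integrable and $P_p$ projects onto a whole spectral cluster, so we estimate the resolvent instead.

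For a smooth positive line bundle on a compact complex manifold, Christ \cite{C2} found that the rate $\sqrt p$ can be improved by a factor $\sqrt{\log p}$. We obtain this gain on symplectic manifolds from one more geometric bound. Put
\[
\Theta_p(r)=\begin{cases}\frac14\,p\,r^2, & r\le\sqrt{2p^{-1}\log p},\\[3pt]
\sqrt{\tfrac12\,p\log p}\;r-\tfrac12\log p, & r\ge\sqrt{2p^{-1}\log p}.\end{cases}
\]

\begin{thm}\label{t:conj}
Assume \eqref{H}, and suppose that the conjugate radius of $g$ is at least $r_0>0$. For $\eps\in(0,1)$ there are $C$ and $p_0$, depending only on $n,K,\mu_0,r_0,\eps$, such that for $p\ge p_0$ and $x,x'\in X$,
\begin{equation}\label{e:conj}
|P_p(x,x')|\le \frac{C}{\sqrt{V_p(x)V_p(x')}}\;e^{-(1-\eps)\Theta_p(d_J(x,x'))}.
\end{equation}
Under bounded geometry, \eqref{e:ricci} and \eqref{e:conj} also hold for $|P_p(x,x')|_{\mathscr C^k}$, with prefactor $C_kp^{n+k/2}$ and $C_k$ depending on the data.
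\end{thm}

The extra hypothesis holds if the injectivity radius is positive. It also holds if the sectional curvature is bounded above, so cusps are allowed. For fixed $\mathscr C^\infty$ data on a compact complex manifold, \cite{C2} gives decay $e^{-A\sqrt{p\log p}}$ at fixed distance for every $A$, and Hezari and Xu \cite{HX} quantify this in terms of the growth of all derivatives. Those bounds are stronger for such data, but they are not uniform in the class \eqref{H}. Christ also announced, without proof, an $L^2$ bound $e^{-\eta\sqrt{p\log p}}$ with some $\eta>0$ for $\mathscr C^{2,\alpha}$ metrics. As in \cite{C2}, our proof compares the operator with a model on balls slightly larger than $p^{-1/2}$.

One would like to have the logarithmic gain under \eqref{H} alone. The first part of the next theorem shows that this is false, and that no unbounded gain is possible. The second part shows that the coefficients $\frac14$ and $\sqrt{1/2}$ in $\Theta_p$ cannot be increased. In both parts $E$ is trivial.

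\begin{thm}\label{t:sharp}
{\rm(i)} Let $n\ge3$. There are a complete K\"ahler metric $\ddb\phi$ on $\C^n$ with $\Ric\ge0$, a constant $\Lambda$, a point $x_0$ and points $x_j\to\infty$ with the following property. For any $p$, let $L$ be the trivial bundle with metric $e^{-\phi/p}$ and let $g=g_J$, so that \eqref{H} holds with $\mu_0=1$ and $K=K(n)$. Then for all $j$,
\[
\sqrt{V_p(x_j)V_p(x_0)}\;|P_p(x_j,x_0)|\ge e^{-\Lambda\sqrt p\,d(x_j,x_0)} .
\]

{\rm(ii)} Let $n\ge1$. For each large $p$ there is a line bundle $L$ on Euclidean $\C^n$ such that $iR^L$ tends to the standard K\"ahler form in $\mathscr C^1_b$ as $p\to\infty$, and such that, for all $x,x'$ on a fixed real line,
\[
|P_p(x,x')|\ge c_n\,p^n\exp\big(-\min\{\tfrac14p\,d(x,x')^2,\ \kappa_p\,d(x,x')\}\big),
\qquad \kappa_p\sim\sqrt{\tfrac12\,p\log p}.
\]
\end{thm}

In (i) the numbers $R_j=\sqrt p\,d(x_j,x_0)$ do not depend on $p$. Taking $p=\lfloor R_j^2\rfloor$ shows that the slow decay already occurs at distances tending to $1$. The examples vary with $p$ within a fixed class, so optimality refers to estimates that are uniform in the class, as ours are. We do not determine the best $c$ in \eqref{e:ricci}, nor the optimal order under \eqref{H} alone when $n\le2$.

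The lower bounds use Christ's idea of detecting slow decay through complex zeros of a Laplace transform \cite{C1,C3}. The metric in (i) is a K\"ahler counterpart of an example of Kasue and Washio \cite{KW}. Liu and Zhu \cite{LZ} have obtained related K\"ahler threefolds of positive Ricci curvature, with a free action of $\mathbb Z$, by solving a Monge--Amp\`ere equation. Our construction is explicit, which gives access to the Bergman kernel.

Section \ref{s:prelim} contains a Bochner identity and the local models. Theorems \ref{t:gap}--\ref{t:conj} are proved in Section \ref{s:proofs}, and Theorem \ref{t:sharp} in Section \ref{s:sharp}.

\section{Preliminaries on the rescaled operator and local models}\label{s:prelim}

\subsection{Rescaling}
In Sections \ref{s:prelim} and \ref{s:proofs} we assume \eqref{H}, set $h=p^{-1/2}$, and multiply both $g$ and $g_J$ by $p$. Norms, distances and volumes refer to the rescaled metrics unless stated otherwise. Constants depend only on the parameters listed in the theorem being proved. With $F=L^p\otimes E$ and $B=2\pi J_0$, we have
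\[
H:=p^{-1}\Delta_p=\nabla^*\nabla-\tau,\qquad R^F=-i\,g(B\cdot,\cdot)+R^E .
\]
At each point choose a unitary basis $w_1,\dots,w_n$ of $T^{(1,0)}X$ with $Bw_j=ia_jw_j$. Then $\mu_0\le a_j\le C$ and $\tau=\sum a_j$. Since $J$ is a smooth equivariant function of $B$, and $|\nabla B|\le Ch$,
\begin{equation}\label{e:small}
\begin{gathered}
\Ric\ge-Kh^2,\qquad |\nabla J|\le Ch,\\
R^F(w_j,\bar w_k)=a_j\delta_{jk}+O(h^2),\qquad R^F(\bar w_j,\bar w_k)=O(h^2).
\end{gathered}
\end{equation}

Let $\Pi=\frac12(1+iJ)$ be the projection onto $T^{(0,1)}X$. For a section $u$ of $F$, write $\hat u=|u|+|\nabla u|$ and let $\theta=\nabla u\circ\Pi$ be the $(0,1)$-part of $\nabla u$. By \eqref{e:small},
\[
Hu=-2\sum_j\nabla^2u(w_j,\bar w_j)+O(h^2|u|).
\]
Therefore, pointwise,
\begin{equation}\label{e:theta}
\nabla\theta=\nabla^2u(\cdot,\Pi\,\cdot)+O(h\hat u),\qquad Hu=2\nabla^*\theta+O(h\hat u).
\end{equation}

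\subsection{The Bochner identity}
Let $\vartheta$ be a compactly supported Lipschitz $F$-valued $1$-form. Put $S=\nabla\vartheta$, and let $S^t$ be its transpose. Integrating by parts twice and commuting derivatives gives the classical identity
\begin{equation}\label{e:bochner}
\|\nabla^*\vartheta\|^2=\int_X\Big(\langle S,S^t\rangle+\Ric(\vartheta,\vartheta)
+\sum_{a,b}\langle R^F(e_a,e_b)\vartheta(e_a),\vartheta(e_b)\rangle\Big),
\end{equation}
where $(e_a)$ is an orthonormal frame. If $\vartheta$ has type $(0,1)$, the last sum equals $\sum a_j|\vartheta(\bar w_j)|^2+O(h^2|\vartheta|^2)$. We also use
\begin{equation}\label{e:transpose}
\langle S,S^t\rangle=|S|^2-\tfrac12|S-S^t|^2 .
\end{equation}

\subsection{Local models}
We need the theorem of Anderson and Cheeger \cite{AC} in its local form \cite[Theorem 11]{HH}. Let $q>2n$. Suppose that $\Ric\ge-K$ and that the injectivity radius is at least $i_0$ at every point of a relatively compact ball $B(x,i_0)$. Then a ball about $x$, of radius depending only on $n,K,i_0,q$, carries coordinates with $\frac12\le(g_{ij})\le2$ and $\|\partial g_{ij}\|_{L^q}\le C(n,K,i_0,q)$. We apply this after lifting the metric to a tangent space, a standard device (cf.\ \cite{PWY}).

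\begin{lemma}\label{l:chart}
Suppose that the original metric has conjugate radius at least $r_0$. Let $\gamma\in(0,1)$ and $\ell=\log p$. For large $p$ and every $z\in X$, there are coordinates $y$, ranging over $\{|y|<10\ell\}$, on a neighborhood of $0$ in $T_zX$, and a unitary trivialization of $\exp_z^*F$, with the following properties. The neighborhood contains $\{Z:|Z|<5\ell\}$, and $\frac12|y|\le|Z|\le2|y|$ on it. The pulled-back data satisfy
\begin{equation}\label{e:chart}
|g_{ij}-\delta_{ij}|+|B-B_0|+|\nabla-\nabla^0|\le\eta:=C_\gamma\,\ell^2h^\gamma,
\end{equation}
where $B_0$ is the value of $B$ at $0$ and $\nabla^0=d-\frac i2\langle B_0y,\cdot\rangle$.
\end{lemma}

\begin{proof}
We start in the original metric, pulled back by $\exp_z$ to $\{|Z|<r_0\}$. Let $|Z|<r_0/8$. The exponential map $e_Z$ of the pulled-back metric at $Z$ is a local diffeomorphism on the ball of radius $r_0/2$. By the Gauss lemma, paths from $Z$ of length less than $r_0/2$ lift through $e_Z$. For $|Z'|<r_0/4$, lift the path made of the radial segments from $Z$ to $0$ and from $0$ to $Z'$, and call its endpoint $\iota(Z')$. Then $\iota$ is continuous, $e_Z\circ\iota=\mathrm{id}$ and $\iota(Z)=0$. Uniqueness of lifts gives $\iota\circ e_Z=\mathrm{id}$ on the ball of radius $r_0/8$. So the injectivity radius at $Z$ is at least $r_0/8$.

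Apply the theorem above with $q=2n/(1-\gamma)$. Since $\omega$ and $\nabla\omega$ are bounded, $\partial\omega_{ij}$ is bounded in $L^q$ as well. By Morrey's inequality, $g_{ij}$ and $\omega_{ij}$ are bounded in $\mathscr C^\gamma$ on a coordinate ball of fixed radius. Make an affine change so that the coordinates are centered at $0$ and $g_{ij}(0)=\delta_{ij}$, and then rescale by $\sqrt p$. On $\{|y|<10\ell\}$ the oscillations of $g_{ij}$ and $B$ are $O((h\ell)^\gamma)$. As $|Z|$ is the distance to $0$, this gives the assertions about $|Z|$.

Finally, trivialize $F$ by parallel transport along the rays $t\mapsto ty$. The connection form is $\int_0^1R^F_{ty}(ty,\cdot)\,dt$. It differs from $-\frac i2\langle B_0y,\cdot\rangle$ by $O(\ell(h\ell)^\gamma)$.
\end{proof}

\section{Proof of the upper bounds}\label{s:proofs}

As in \cite{KMM}, we bound the resolvent conjugated by exponential weights and integrate it over a circle. Our weights are bounded and merely Lipschitz, and the heat kernel takes the place of the Sobolev embedding.

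\subsection{Weighted estimates under a lower Ricci bound}

\begin{prop}\label{p:basic}
Let $\psi$ be a bounded real Lipschitz function with $|d\psi|\le\alpha\le\sqrt{2\mu_0}$, and let $|\lambda|\le2\mu_0+\sup\tau$. For $u\in\mathscr C_c^\infty(X,F)$ put
\[
f=(H-\lambda)u,\qquad \mathcal N=\|e^\psi u\|+\|e^\psi f\|,\qquad
\mathcal E=h\mathcal N^2+\|e^\psi f\|\,\mathcal N .
\]
Then
\begin{gather}
(2\mu_0-\alpha^2-\Rea\lambda)\,\|e^\psi\theta\|^2\le C\mathcal E,\label{e:b1}\\
\big|\lambda\|e^\psi u\|^2-2\|e^\psi\theta\|^2\big|\le4\alpha\|e^\psi\theta\|\,\|e^\psi u\|+C\mathcal E.\label{e:b2}
\end{gather}
\end{prop}

\begin{proof}
Pairing $Hu$ with $e^{2\psi}u$ gives $\|e^\psi\nabla u\|\le C\mathcal N$. For $\vartheta=e^\psi\nabla u$ we have $|S-S^t|\le Ce^\psi\hat u$ and $\|\nabla^*\vartheta\|\le C\mathcal N$. So \eqref{e:bochner}, \eqref{e:transpose} and the lower Ricci bound give
\begin{equation}\label{e:H2}
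\|e^\psi\hat u\|+\|e^\psi\nabla^2u\|\le C\mathcal N .
\end{equation}

Now take $\vartheta=e^\psi\theta$. By \eqref{e:theta}, $S=e^\psi(T+O(h\hat u))$, where
\[
T=\nabla^2u(\cdot,\Pi\,\cdot)+d\psi\otimes\theta .
\]
The tensor $T$ vanishes when its second argument has type $(1,0)$. Hence $\langle T,T^t\rangle$ involves only the block $T_{jk}=T(\bar w_j,\bar w_k)$. Write $\psi_j=d\psi(\bar w_j)$ and $\theta_j=\theta(\bar w_j)$. By \eqref{e:small},
\[
T_{jk}-T_{kj}=\psi_j\theta_k-\psi_k\theta_j+O(h^2|u|).
\]
Since $\sum|\psi_j|^2\le\alpha^2/2$ and $\sum\bar\psi_j\theta_j=\theta(\nabla\psi)$, formula \eqref{e:transpose} for this block yields
\[
\langle T,T^t\rangle\ge-\tfrac12\alpha^2|\theta|^2+|\theta(\nabla\psi)|^2-Ch\hat u^2 .
\]
Put $a=e^\psi\nabla^*\theta$ and $b=e^\psi\theta(\nabla\psi)$. Both have $L^2$ norm at most $C\mathcal N$, and $\nabla^*\vartheta=a-b$. From \eqref{e:bochner} and \eqref{e:H2} we obtain
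\[
\Rea\langle a,a-2b\rangle=\|a-b\|^2-\|b\|^2\ge(\mu_0-\tfrac12\alpha^2)\|e^\psi\theta\|^2-Ch\mathcal N^2 .
\]
On the other hand $\nabla^*(e^{2\psi}\theta)=e^\psi(a-2b)$. Therefore \eqref{e:theta} gives
\[
2\langle a,a-2b\rangle=\langle\lambda u+f,\nabla^*(e^{2\psi}\theta)\rangle+O(h\mathcal N^2)
=\lambda\|e^\psi\theta\|^2+O(\mathcal E).
\]
This proves \eqref{e:b1}. Likewise,
\[
\lambda\|e^\psi u\|^2=2\langle\theta,\nabla(e^{2\psi}u)\rangle+O(\mathcal E)
=2\|e^\psi\theta\|^2+4\langle b,e^\psi u\rangle+O(\mathcal E),
\]
which proves \eqref{e:b2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Let $\lambda\in\sigma(H)$ with $\lambda\le2\mu_0$; necessarily $\lambda\ge-\sup\tau$. Choose $u_j\in\mathscr C^\infty_c$ with $\|u_j\|=1$ and $(H-\lambda)u_j\to0$, and apply Proposition \ref{p:basic} with $\psi=0$ and $\alpha=0$. In the limit, \eqref{e:b2} gives $\lambda\ge-Ch$, and the two inequalities together give $\lambda(2\mu_0-\lambda)\le Ch$. Hence $|\lambda|\le C'h$ or $\lambda\ge2\mu_0-C'h$.
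\end{proof}

\begin{rem}\label{r:kahler}
If $\nabla J=0$, $\Ric\ge0$ and $E$ is trivial, all error terms containing $h$ vanish. Then $H=2\bar\partial^*\bar\partial$ has spectrum in $\{0\}\cup[2\mu_0,\infty)$, and $P_p$ is the usual Bergman kernel for every $p$.
\end{rem}

\begin{thm}\label{t:res1}
Let $0<c<\sqrt{2\mu_0}$ and $r=\mu_0-c^2/2$. For large $p$, all $|\lambda|=r$ and all bounded Lipschitz $\psi$ with $|d\psi|\le c$, we have $\|e^\psi(H-\lambda)^{-1}e^{-\psi}\|\le C$.
\end{thm}

\begin{proof}
By \eqref{e:b1}, $\|e^\psi\theta\|^2\le C\mathcal E$. Then \eqref{e:b2} and Young's inequality give $\|e^\psi u\|^2\le C\mathcal E$. For small $h$ this implies $\|e^\psi u\|\le C\|e^\psi f\|$. The claim follows because $\mathscr C^\infty_c$ is a core for $H$, the weight is bounded, and $\lambda\notin\sigma(H)$.
\end{proof}

\subsection{Weighted estimates for the model operator}
In the notation of Lemma \ref{l:chart}, consider $H_0=(\nabla^0)^*\nabla^0-\tau(z)$ on $\R^{2n}$. Let $\mathcal Q_0$ be the sesquilinear form of $H_0-\lambda$. In suitable orthonormal complex coordinates $\zeta_j$, the norm given by $g_J$ at $z$ is $|y|_J^2=\sum a_j|\zeta_j|^2$. In this subsection $\hat u=|u|+|\nabla^0u|$.

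\begin{lemma}\label{l:model}
Let $|\lambda|=\mu_0$, and let $\varphi$ be bounded and $\beta$-Lipschitz for $|\cdot|_J$. Suppose that $\hat u\in L^2$ and that $|\mathcal Q_0(u,v)|\le A\|e^{-\varphi}\hat v\|$ for all $v\in\mathscr C_c^\infty$. Then
\[
\|e^\varphi\hat u\|\le e^{\beta^2+C(1+\beta)}A .
\]
\end{lemma}

\begin{proof}
By Mehler's formula, the kernel of $e^{-tH_0}$ at $(y,y')$ is a phase factor independent of $t$ times $k_t(y-y')$, where
\[
k_t=\prod_j\frac{a_j}{2\pi(1-e^{-2a_jt})}\exp\Big(-\frac{a_j}4\coth(a_jt)|\zeta_j|^2\Big).
\]
The limit $k_\infty$ corresponds to the projection $P_0$ onto $\ker H_0$. Substituting $\zeta_j\mapsto\zeta_j\sqrt{\tanh a_jt}$ and using $\beta s-s^2/4=\beta^2-(s-2\beta)^2/4$, we get
\[
\int k_t\,e^{\beta|y|_J}\,dy\le C(1+\beta)^{2n}e^{\beta^2},\qquad 0<t\le\infty .
\]
For $t\ge1$ we also have $|k_t-k_\infty|\le Ce^{-2\mu_0t}(1+|y|^2)e^{-|y|_J^2/4}$. Apply Schur's test to
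\[
(H_0-\lambda)^{-1}=-\lambda^{-1}P_0+\int_0^\infty e^{t\lambda}(e^{-tH_0}-P_0)\,dt .
\]
It gives $\|e^{\pm\varphi}(H_0-\lambda)^{-1}e^{\mp\varphi}\|\le M_0:=C(1+\beta)^{2n+2}e^{\beta^2}$.

The hypothesis extends to all $v$ in the form domain. The choice $v=e^{2\varphi}u$ gives
\begin{equation}\label{e:energy}
\|e^\varphi\hat u\|\le C(1+\beta)(A+\|e^\varphi u\|).
\end{equation}
Next let $v=(H_0-\bar\lambda)^{-1}e^{2\varphi}u$. Inequality \eqref{e:energy}, applied to $v$, $-\varphi$ and $\bar\lambda$, gives $\|e^{-\varphi}\hat v\|\le C(1+\beta)M_0\|e^\varphi u\|$. Since $\mathcal Q_0(u,v)=\|e^\varphi u\|^2$, it follows that $\|e^\varphi u\|\le C(1+\beta)M_0A$. Insert this in \eqref{e:energy}.
\end{proof}

\subsection{Weighted estimates under a conjugate radius bound}

\begin{thm}\label{t:res2}
Under the assumptions of Theorem \ref{t:conj}, let $p$ be large and $|\lambda|=\mu_0$. If $\psi$ is bounded and $\alpha$-Lipschitz for $d_J$, with $\alpha^2\le\frac{1-\eps}2\log p$, then
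\[
\|e^\psi(H-\lambda)^{-1}e^{-\psi}\|\le e^{\alpha^2+C(1+\alpha)} .
\]
\end{thm}

\begin{proof}
Let $u\in\mathscr C_c^\infty(X,F)$ and $f=(H-\lambda)u$. Fix $z\in X$ and pull everything back to the chart of Lemma \ref{l:chart}, with $\gamma=1-\eps/2$. By \eqref{e:chart}, the two meanings of $\hat u$ are comparable there, and $g_J$ and $\tau$ differ from their values at $0$ by $O(\eta)$. So, for large $p$, the function $\psi$ is $(\alpha+1)$-Lipschitz for $|\cdot|_J$ on $\{|y|\le2\ell\}$.

Extend $\varphi=\psi-|y|$ from this ball to a bounded function on $\R^{2n}$ with the same Lipschitz constant, which is at most $\alpha+C$. The constant in Lemma \ref{l:model} is then at most $M=e^{\alpha^2+C(1+\alpha)}$. Since $e^{\alpha^2}\le h^{-(1-\eps)}$,
\begin{equation}\label{e:absorb}
M\eta\to0\qquad\text{and}\qquad M^2\ell^{2n}e^{-2\ell}\to0\qquad(p\to\infty).
\end{equation}

Let $\chi$ be a cutoff supported in $\{|y|<2\ell\}$, equal to $1$ on $\{|y|\le\ell\}$, with $|d\chi|\le1$. Let $\mathcal Q$ be the form of $H-\lambda$ in the chart. For $v\in\mathscr C_c^\infty(\R^{2n})$ we have $\mathcal Q(u,\chi v)=\langle f,\chi v\rangle$ and
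\[
|\mathcal Q(\chi u,v)-\mathcal Q(u,\chi v)|\le C\!\int|d\chi|\,\hat u\,\hat v,\qquad
|(\mathcal Q-\mathcal Q_0)(\chi u,v)|\le C\eta\!\int\widehat{\chi u}\,\hat v .
\]
Thus Lemma \ref{l:model} applies to $\chi u$ with
\[
A=C\big(\eta\|e^\varphi\widehat{\chi u}\|+\|e^\varphi\chi f\|+\|e^\varphi|d\chi|\hat u\|\big).
\]
The first term is absorbed by \eqref{e:absorb}. In terms of $Z\in T_zX$ and the measure $m_z=\exp_z^*dv$, we obtain
\begin{equation}\label{e:local}
\int_{|Z|\le1}e^{2\psi}\hat u^2\,dm_z\le CM^2\int_{|Z|\le4\ell}e^{2\psi}\big(e^{-|Z|}|f|^2+e^{-2\ell}\hat u^2\big)\,dm_z .
\end{equation}

We now integrate over $z$. Within the conjugate radius, $dm_z\,dv(z)$ is the pull-back of $dv\otimes dv$ by the local diffeomorphism $(z,Z)\mapsto(z,\exp_zZ)$. Reversing the geodesic segment $t\mapsto\exp_z(tZ)$, $0\le t\le1$, exchanges the two factors. It therefore preserves this measure, as well as $|Z|$. So for nonnegative functions $G$ on $X$ and $\varrho$ supported in $[0,4\ell]$,
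\[
\int_X\!\int\varrho(|Z|)\,G(\exp_zZ)\,dm_z\,dv(z)=\int_XG(z)\int\varrho(|Z|)\,dm_z\,dv(z).
\]
By Lemma \ref{l:chart}, $m_z\{|Z|\le s\}$ is comparable to $s^{2n}$ for $s\le4\ell$. Hence \eqref{e:local} gives
\[
\|e^\psi\hat u\|^2\le CM^2\big(\|e^\psi f\|^2+\ell^{2n}e^{-2\ell}\|e^\psi\hat u\|^2\big).
\]
The last term is absorbed by \eqref{e:absorb}, and we conclude by density.
\end{proof}

\subsection{Pointwise estimates}
Let $P(x,x')=p^{-n}P_p(x,x')$ be the kernel of the projection in the rescaled metric. Let $V(x,s)$ be the rescaled volume of $B(x,s)$, so that $V(x,1)=p^nV_p(x)$.

\begin{prop}\label{p:point}
Fix $r\in(0,\mu_0]$ and let $p$ be large. Let $\psi$ be bounded and Lipschitz with $|d\psi|\le\alpha$, and put $N=\sup_{|\lambda|=r}\|e^\psi(H-\lambda)^{-1}e^{-\psi}\|$. Then
\[
|P(x,x')|\le\frac{C(1+\alpha)^{2n}N}{\sqrt{V(x,1)V(x',1)}}\;e^{\psi(x')-\psi(x)} .
\]
Under bounded geometry, also $|P(x,x')|_{\mathscr C^k}\le C_ke^{2\alpha}Ne^{\psi(x')-\psi(x)}$.
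\end{prop}

\begin{proof}
For an entire function $\Phi$, Theorem \ref{t:gap} gives $\Phi(H)P=\frac1{2\pi i}\oint_{|\lambda|=r}\Phi(\lambda)(\lambda-H)^{-1}d\lambda$. Hence
\begin{equation}\label{e:cauchy}
\|e^\psi\Phi(H)Pe^{-\psi}\|\le rN\max_{|\lambda|=r}|\Phi(\lambda)| .
\end{equation}
Let $t=(1+\alpha)^{-2}$, and let $\mathsf h_t$ be the scalar heat kernel. We have $\Ric\ge-1$ and $t\le1$. The Kato--Simon inequality \cite{Gu} and the Li--Yau bound \cite{LY} therefore give
\[
|e^{-tH}(x,y)|\le e^{t\sup\tau}\,\mathsf h_t(x,y)\le\frac{C}{V(x,\sqrt t)}\,e^{-d(x,y)^2/6t}.
\]
Since $\alpha\le t^{-1/2}$, Bishop--Gromov comparison yields
\[
\int_Xe^{2\alpha d(x,y)}|e^{-tH}(x,y)|^2\,dv(y)\le\frac{C}{V(x,\sqrt t)}\le\frac{C(1+\alpha)^{2n}}{V(x,1)} .
\]
Write $P=e^{-tH}(e^{2tH}P)e^{-tH}$. The first claim follows from \eqref{e:cauchy} and the Cauchy--Schwarz inequality.

Under bounded geometry, the rescaled data have bounded geometry uniformly in $p$. Interior elliptic estimates give $|u(x)|_{\mathscr C^k}\le C_k\sum_{j\le n+k}\|H^ju\|_{L^2(B(x,1))}$. Applied in each variable, this bounds $|P(x,x')|_{\mathscr C^k}$ by
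\[
C_k\sum_{j\le2(n+k)}\|\mathbf 1_{B(x,1)}H^jP\,\mathbf 1_{B(x',1)}\| .
\]
Now use \eqref{e:cauchy} with $\Phi(\lambda)=\lambda^j$.
\end{proof}

\subsection{Proof of Theorems \ref{t:ricci} and \ref{t:conj}}

\begin{proof}[Proof of Theorem \ref{t:ricci}]
Apply Theorem \ref{t:res1} and Proposition \ref{p:point} to the weight $\psi=c\min\{d(x',\cdot),d(x',x)\}$, and return to the original metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conj}]
Let $D$ be the rescaled distance $d_J(x,x')$, and put $\alpha_*=\min\{D/2,\sqrt{(\log p)/2}\}$. Then
\[
\Theta:=\Theta_p(D/\sqrt p)=\alpha_*D-\alpha_*^2\ge\alpha_*^2 .
\]
Take $\alpha=(1-\eps)\alpha_*$ and $\psi=\alpha\min\{d_J(x',\cdot),D\}$, so that $|d\psi|\le C\alpha$. Theorem \ref{t:res2} and Proposition \ref{p:point} give
\[
\sqrt{V(x,1)V(x',1)}\,|P(x,x')|\le Ce^{\alpha^2-\alpha D+C\alpha}
\le Ce^{-(1-\eps)\Theta+C\sqrt\Theta}\le C'e^{-(1-2\eps)\Theta}.
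\]
Replacing $\eps$ by $\eps/2$ gives \eqref{e:conj}. The $\mathscr C^k$ estimates follow in the same way from the second part of Proposition \ref{p:point}. On returning to the original metric, each derivative contributes a factor $\sqrt p$.
\end{proof}

\section{Optimality of the estimates}\label{s:sharp}

\subsection{Translation invariant weights}
Write $w=s/2+it\in\C$. Let $M(s)$ be positive and continuous with Gaussian decay, and put $\widehat M(\xi)=\int e^{\xi s}M(s)\,ds$. By the Paley--Wiener theorem, the entire functions in $L^2(M\,ds\,dt)$ are those of the form $\int_\R e^{\xi w}b(\xi)\,d\xi$, with squared norm $2\pi\int|b|^2\widehat M\,d\xi<\infty$. So the reproducing kernel of this space satisfies (cf.\ \cite{C1})
\begin{equation}\label{e:PW}
\mathcal K(it,0)=\frac1{2\pi}\int_\R\frac{e^{i\xi t}}{\widehat M(\xi)}\,d\xi .
\end{equation}

\begin{lemma}\label{l:zero}
If $\log M$ is not a quadratic polynomial, then $e^{\kappa|t|}\mathcal K(it,0)$ is unbounded for some $\kappa>0$.
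\end{lemma}

\begin{proof}
Otherwise Fourier inversion in \eqref{e:PW} extends $1/\widehat M$ to an entire function. Then $\widehat M$ is an entire function of order at most $2$ without zeros. By Hadamard's theorem it is the exponential of a polynomial of degree at most $2$. Hence $M$ is Gaussian.
\end{proof}

\subsection{A K\"ahler metric of nonnegative Ricci curvature}\label{s:metric}
Let $k=n-1\ge2$. We use coordinates $(w,z)\in\C\times\C^k$, with $s=w+\bar w$ and $\rho=\log|z|^2$. The potential $\phi$ will depend only on $s$ and $\rho$. As in LeBrun's ansatz \cite{Le}, we describe it through the moment coordinate $y=\partial\phi/\partial\rho\ge0$.

\subsubsection*{Auxiliary functions}
For $s\in\R$ and $y\ge0$ put
\[
Y=1+y,\qquad Q=s^2+Y^{5/2},\qquad f=Q^{-1/10},\qquad m(s,y)=\int_s^\infty(s'-s)f_{yy}(s',y)\,ds' .
\]
We have $f_y=-\frac14Y^{3/2}Q^{-11/10}$, and $|\partial_y^jf|\le C_jY^{5/2-j}Q^{-11/10}$ for $j\ge1$. The exponents are chosen so that $\int_0^\infty f_y\,ds$ is independent of $y$, as the substitution $s=Y^{5/4}s'$ shows. Hence $m_s(0,y)=0$. Since $m_{ss}=f_{yy}$ is even in $s$, so is $m$. Estimating the integral for $s\ge0$, we find for $i+j\le2$ that
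\[
|\partial_s^i\partial_y^jm|\le CY^{1/2-j}Q^{-1/10-i/2}.
\]
So $\sigma=yY^{-3/2}m$ satisfies, for $i+j\le2$,
\begin{equation}\label{e:symbol}
|\partial_s^i\partial_y^jf|+|\partial_s^i\partial_y^j\sigma|\le CY^{-j}Q^{-1/10-i/2},\qquad
|\sigma_s|\le C\frac yY\,Q^{-3/5}.
\end{equation}

\subsubsection*{The potential}
Choose $\Psi_0(y)$ with $\Psi_0''=-Y^{3/2}/y$. For a small $\delta>0$ set
\[
\Psi=\frac{s^2}2+\Psi_0(y)+\delta\int_0^s(s-s')f(s',y)\,ds'+\delta\int_0^y(y-y')m(0,y')\,dy' .
\]
Using $m_{ss}=f_{yy}$ and $m_s(0,y)=0$, we get
\[
U:=\Psi_{ss}=1+\delta f,\qquad W:=-\Psi_{yy}=y^{-1}Y^{3/2}(1-\delta\sigma).
\]
We take $\delta$ so small that $1\le U\le2$ and $|\delta\sigma|\le\frac12$. Define
\[
\rho=-\Psi_y,\qquad\phi=\Psi-y\Psi_y .
\]
The function $\Psi+y\log y$ is smooth up to $y=0$. Hence so are $\phi$ and $\rho-\log y$. Moreover $\rho_y=W>0$, and $\rho\to\infty$ as $y\to\infty$. Thus $(s,y)\mapsto(s,e^\rho)$ is a diffeomorphism of the closed half-plane. Through $e^\rho=|z|^2$, both $y$ and $\phi$ become smooth functions on $\C^n$.

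\begin{prop}\label{p:metric}
For small $\delta>0$, the form $\Omega=\ddb\phi$ is a complete K\"ahler metric on $\C^n$ with $\Ric\ge0$, and $|dw|_\Omega$ is bounded.
\end{prop}

\begin{proof}
On $\{z\ne0\}$ let $\omega_{FS}=\ddb\rho$. For a function $G(s,y)$ put $\nu=G_y/W$. Apply the chain rule to $G$ and to $\rho(s,y)$, and eliminate $\ddb y$. Since $\rho_{ss}=-U_y$, $\rho_{sy}=W_s$ and $\rho_{yy}=W_y$, the result is
\begin{multline}\label{e:ddbar}
\ddb G=(G_{ss}+\nu U_y)\,i\partial s\wedge\bar\partial s
+W\nu_s\,(i\partial s\wedge\bar\partial y+i\partial y\wedge\bar\partial s)\\
+W\nu_y\,i\partial y\wedge\bar\partial y+\nu\,\omega_{FS}.
\end{multline}
For $G=\phi$ we have $\nu=y$ and $\phi_{ss}=U-yU_y$. Hence
\begin{equation}\label{e:Omega}
\begin{gathered}
\Omega=U\,i\partial s\wedge\bar\partial s+W\,i\partial y\wedge\bar\partial y+y\,\omega_{FS},\\
\Omega^n=\mathrm{const}\cdot\frac{U}{yW}\,(ye^{-\rho})^k\,dv_{\C^n}.
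\end{gathered}
\end{equation}
The density is smooth and positive also at $z=0$, so $\Omega$ is K\"ahler on $\C^n$. Since $1/U$ and $1/W$ are bounded, so are $|dw|$ and $|dy|$. The map $(w,y)$ is proper, so $\Omega$ is complete.

By \eqref{e:Omega}, the Ricci form is $k\,\omega_{FS}+\ddb G$, where
\[
G=\tfrac32\log Y-k\log y+G_1,\qquad G_1=\log(1-\delta\sigma)-\log(1+\delta f).
\]
For this $G$,
\[
\nu=\frac{\nu_0+yY^{-3/2}\partial_yG_1}{1-\delta\sigma},\qquad
\nu_0=Y^{-3/2}\Big(\frac{3y}{2Y}-k\Big)=-(k-\tfrac32)Y^{-3/2}-\tfrac32Y^{-5/2}.
\]
From \eqref{e:symbol} we obtain
\begin{equation}\label{e:nu}
|\nu-\nu_0|\le C\delta Y^{-3/2},\quad|\nu_y-\nu_0'|\le C\delta Y^{-5/2},\quad
|\nu_s|\le C\delta\,yY^{-5/2}Q^{-3/5}.
\end{equation}
Since $k\ge2$, we have $\nu_0'\ge\frac34Y^{-5/2}$. So $\nu_y\ge\frac12Y^{-5/2}$ for small $\delta$. As $\nu(s,0)=-k$, the coefficient $k+\nu$ of $\omega_{FS}$ in the Ricci form is nonnegative.

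Next, \eqref{e:symbol}, \eqref{e:nu} and the formula for $f_y$ give
\[
G_{ss}+\nu U_y=-\delta\big(f_{ss}+yY^{-3/2}f_{yy}-\nu_0f_y\big)+O(\delta^2Q^{-11/10}).
\]
The three terms in parentheses equal $\frac1{10}Q^{-11/10}$ times, respectively,
\[
-2+\frac{22}5\frac{s^2}Q,\qquad \frac yY\Big(-\frac{15}4+\frac{55}8\frac{Y^{5/2}}Q\Big),\qquad
-\frac{5k}2+\frac{15}4\frac yY .
\]
Since $s^2+Y^{5/2}=Q$, the sum of these is at most $-7+\frac{55}8=-\frac18$. So for small $\delta$,
\[
G_{ss}+\nu U_y\ge\frac\delta{100}\,Q^{-11/10}.
\]
Finally, $W\le2Y^{3/2}/y$ and \eqref{e:nu} give, again for small $\delta$,
\[
W\nu_s^2\le C\delta^2Y^{-5/2}Q^{-6/5}\le(G_{ss}+\nu U_y)\,\nu_y .
\]
Thus the $2\times2$ block in \eqref{e:ddbar} is positive semidefinite. The Ricci form is nonnegative for $z\ne0$, and everywhere by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}
By Remark \ref{r:kahler}, in both parts $P_p$ is the usual Bergman kernel.

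\begin{proof}[Proof of {\rm(i)}]
Take $\phi$ from Section \ref{s:metric}. The bundle $L^p$ has metric $e^{-\phi}$, and $pg$ has K\"ahler form $\Omega$. So both sides of the asserted inequality are independent of $p$, and we may take $p=1$.

The reproducing kernel at a point of $\{z=0\}$ is invariant under $z\mapsto e^{i\vartheta}z$, hence independent of $z$. By \eqref{e:Omega}, it is a constant multiple of the kernel $\mathcal K$ associated with
\[
M(s)=\int_0^\infty e^{-\phi(s,y)}\,Uy^{k-1}\,dy .
\]
We have $1\le U\le2$ and $\frac12Y^{3/2}\le\phi_y=yW\le2Y^{3/2}$. Therefore, as $|s|\to\infty$,
\[
-\log M(s)=\phi(s,0)+O(1)=\frac{s^2}2+\Big(\frac{25}{36}\,\delta+o(1)\Big)|s|^{9/5}.
\]
This is not a quadratic polynomial. By Lemma \ref{l:zero} there are $\kappa>0$ and $|t_j|\to\infty$ such that $e^{\kappa|t_j|}|\mathcal K(it_j,0)|\to\infty$.

Let $x_0=(0,0)$ and $x_j=(it_j,0)$. Translations in $t$ preserve $\phi$, so $\phi$ and $V_1$ take the same values at all these points. Since $|dw|$ is bounded, $|t_j|\le C\,d(x_j,x_0)$. The claim follows with $\Lambda=C\kappa$, after discarding finitely many $j$.
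\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
It suffices to treat $n=1$ and take a product with $\C^{n-1}$ carrying the standard Gaussian weight. Define $\kappa=\kappa_p$ by $\kappa^2=p(\frac12\log p+2\log\log p)$. Give the trivial bundle $L$ the metric $M^{1/p}$, where
\[
M(s)=e^{-ps^2/4}\big(1-2e^{-\kappa^2/p}\cos\kappa s\big).
\]
Then $iR^L$ is the area form multiplied by $-\frac2p(\log M)''$. This function differs from $1$ in $\mathscr C^1_b$ by $O(p^{-1}\kappa^3e^{-\kappa^2/p})=O((\log p)^{-1/2})$.

With $b=2\kappa/p$, a Gaussian integral gives
\[
\widehat M(\xi)=\sqrt{4\pi/p}\;e^{\xi^2/p}\big(1-e^{-\kappa b}(e^{ib\xi}+e^{-ib\xi})\big).
\]
By the geometric series, the reciprocal of the last factor is $\sum_{j\in\mathbb Z}c_je^{-ijb\xi}$, with $c_j\ge e^{-\kappa b|j|}$ for every $j$. The area form is $\frac12\,ds\,dt$, so \eqref{e:PW} yields
\[
|P_p(it,0)|=M(0)\,\frac p{2\pi}\sum_{j\in\mathbb Z}c_j\,e^{-p(t-jb)^2/4},\qquad M(0)\to1 .
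\]
Let $t\ge0$. The term $j=0$ of the sum is at least $e^{-pt^2/4}$. The term $j=\lfloor t/b\rfloor$ is at least $e^{-\kappa t}$, because $0\le t-jb<b$ implies $\frac p4(t-jb)^2\le\kappa(t-jb)$. By translation invariance, this proves the bound for any two points of the imaginary axis.
\end{proof}

\end{document}
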